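# Kinks of unbounded velocity in a fixed discrete φ⁴ lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized discrete φ⁴ model is known to have exact moving tanh kinks of any prescribed velocity. When the vacua are stable, however, each velocity requires its own non-Hamiltonian lattice, and the couplings diverge with the velocity. We prove that a single lattice of this family, with linearly stable vacua, carries a sequence of radiationless kinks whose velocities tend to infinity. We also prove that in any such lattice the velocity of a kink is at most a constant times its amplitude, a bound that our sequence attains up to a constant factor. Finally, we obtain arbitrarily fast kinks on an open set of model parameters, including monotone kinks in Hamiltonian models.

## I. Introduction

Kinks carry mass, charge and energy along chains of coupled bistable elements, and one would like to know how fast they can do so. In a continuum Klein–Gordon theory the limit is set by Lorentz invariance. A lattice has no such symmetry, but a moving kink resonates with a phonon and normally radiates. Radiationless motion has been found numerically and asymptotically at isolated velocities or parameter values [1–3]. It can also be imposed by designing the lattice around a given profile [4].

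The question of an upper bound for the velocity was taken up by Dmitriev, Khare, Kevrekidis, Saxena and Hadžievski [5] for the model

$$
\begin{aligned}
\ddot\phi_n={}&h^{-2}(\phi_{n+1}+\phi_{n-1}-2\phi_n)+\lambda\phi_n-A_1\phi_n^3-\tfrac{A_2}{2}\phi_n^2(\phi_{n+1}+\phi_{n-1})\\
&-\tfrac{A_3}{2}\phi_n(\phi_{n+1}^2+\phi_{n-1}^2)-A_4\phi_n\phi_{n+1}\phi_{n-1}\\
&-\tfrac{A_5}{2}\phi_{n+1}\phi_{n-1}(\phi_{n+1}+\phi_{n-1})-\tfrac{A_6}{2}(\phi_{n+1}^3+\phi_{n-1}^3),
\end{aligned}\tag{1}
$$

with $\sum_kA_k=\lambda=\pm1$ and lattice spacing $h>0$. They found exact tanh kinks with arbitrarily large velocity. These exist only for tuned, non-Hamiltonian parameters, as the later review [6] also stresses. For $\lambda=1$ the parameters determine the speed of the tanh kink, so a faster kink requires a different lattice. For $\lambda=-1$, the single lattice $A_1=-1$, $A_4=-A_2=2/h^2$, $A_3=A_5=A_6=0$ has tanh kinks of all nonzero velocities, but the states $\phi=\pm1$ are then unstable. We therefore take $\lambda=1$ throughout.

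This leaves open whether a *given* lattice with stable vacua has a speed limit. Our main result, Theorem 3, shows that it need not have one. Theorem 2 gives the restriction that remains, a bound on the velocity in terms of the amplitude.

A second question is whether fast kinks need tuning or the loss of energy conservation. Supersonic kinks in Hamiltonian chains with anharmonic coupling were found numerically and by approximate methods in Refs. [7–9]. Savin [7] explained them as acoustic solitons whose total amplitude equals the distance between the wells, and found finitely many velocities in each lattice. Theorem 1 makes the one-soliton case of his picture rigorous for Eq. (1).

The kinks of Theorem 3 consist of two acoustic solitons separated by a long slow oscillation. Such orbits are familiar from Lin's method [10], in particular near cycles between an equilibrium and a periodic orbit of an ordinary differential equation [11]. Here the equation has both advanced and delayed terms, and its equilibrium degenerates as the velocity diverges. We give a direct construction and prove the nondegeneracy conditions that it needs.

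Section II contains the preliminary results, the Hamiltonian kinks (Sec. II D) and the velocity bound (Sec. II E). The fixed lattice is treated in Sec. III. Conclusions are drawn in Sec. IV.

## II. Analytical results

### A. Model parameters and spectrum of vacuum

With $r_+=\phi_{n+1}-\phi_n$ and $r_-=\phi_n-\phi_{n-1}$, Eq. (1) becomes

$$
\begin{aligned}
\ddot\phi_n={}&(h^{-2}+a\phi_n^2)(r_+-r_-)+\phi_n-\phi_n^3+b(r_+^3-r_-^3)+s\phi_n(r_+^2+r_-^2)\\
&+d_1\phi_nr_+r_-+d_2r_+r_-(r_+-r_-).
\end{aligned}\tag{2}
$$

The five new parameters are in one-to-one correspondence with the normalized $A_k$:

$$
\begin{aligned}
&A_1=1+2b+2a-2s+d_1-2d_2,\qquad A_2=-6b-2a+4s-2d_1+6d_2,\\
&A_3=6b-2s-2d_2,\qquad A_4=d_1-4d_2,\qquad A_5=2d_2,\qquad A_6=-2b.
\end{aligned}
$$

The Hamiltonian family of Ref. [5] is $d_1=d_2=0$, $a=2s$, with

$$
H=\sum_n\Big[\frac{\dot\phi_n^2}{2}+\frac{(1-\phi_n^2)^2}{4}+\frac{r_+^2}{2h^2}+\frac b4r_+^4+\frac s4(\phi_{n+1}^2-\phi_n^2)^2\Big].\tag{3}
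$$

The phonons of the vacua $\phi_n=\pm1$ satisfy $\omega^2=2+4(h^{-2}+a)\sin^2(k/2)$. For $a\ge0$ the vacua are linearly stable, and the group velocity is at most $\sqrt{1+ah^2}$, whatever the other parameters.

By a *kink* of velocity $v>0$ we mean a solution $\phi_n(t)=\Phi(n-vt/h)$ with $\Phi\in C^2$ and $\Phi(\pm\infty)=\pm1$. In particular, it has no oscillating tails. For $b>0$ we set

$$
\Phi=-U/\eta,\qquad v=h\sqrt b/|\eta|,\qquad \delta=1/b.\tag{4}
$$

Then $U(x)$ must satisfy

$$
U''=F(U,r_+,r_-),\qquad F(u,p,q)=p^3-q^3+\delta G(u,p,q),\tag{5}
$$

$$
G=\eta^2u-u^3+(\eta^2h^{-2}+au^2)(p-q)+su(p^2+q^2)+d_1upq+d_2pq(p-q),
$$

with $U(\mp\infty)=\pm\eta$. Here $r_+=U(x+1)-U(x)$ and $r_-=U(x)-U(x-1)$. Equation (5) is invariant under translations, $x\to-x$ and $U\to-U$. It remains regular at $\eta=0$, which corresponds to infinite velocity.

### B. Moving solution of the quartic chain

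At $\delta=0$, Eq. (5) describes the purely quartic Fermi–Pasta–Ulam chain. Let $\chi$ be the indicator function of $[-\frac12,\frac12]$. Put $\Lambda=\chi*\chi=\max(1-|x|,0)$ and $Df(x)=f(x+\frac12)-f(x-\frac12)$.

The existence and decay statements below are known [12–14]. The last statement follows from the classical Gantmacher–Krein argument for totally positive kernels [15]. We include the short proofs.

**Lemma 1.** *The equation $R=\Lambda*R^3$ has a smooth, positive, even solution with $R'<0$ for $x>0$. This solution and its derivatives decay faster than any exponential. Every continuous solution $u=O(e^{|x|})$ of $u=\Lambda*(3R^2u)$ is a multiple of $R'$.*

*Proof.* Maximize $\|\chi*f\|_2$ on the unit ball of $L^{4/3}$. By Riesz's rearrangement inequality, a maximizing sequence can be taken nonnegative, even and nonincreasing for $x>0$. Then $\chi*f_n\le C(1+|x|)^{-3/4}\in L^2$, so a weak limit $f$ is a maximizer by dominated convergence. By the Euler–Lagrange equation, a multiple of $f^{1/3}$ solves $R=\Lambda*R^3$. This equation gives positivity and smoothness. It also gives $R(x)\le R(x-1)^3$ for $x\ge1$, and hence the decay.

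The operator $Sf=3R\,\Lambda*(Rf)$ on $L^2$ is compact, self-adjoint and positive definite. Let $\mu_1\ge\mu_2\ge\dots$ be its eigenvalues. We have $SR^2=3R^2$ and $S(RR')=RR'$. By the Perron–Frobenius theorem, $\mu_1=3$ is simple.

The exterior square of $S$ acts on $L^2(\{x<y\})$ with kernel

$$
9R(x)R(y)R(x')R(y')\,[\Lambda(x-x')\Lambda(y-y')-\Lambda(x-y')\Lambda(y-x')].
$$

This kernel is nonnegative because $\Lambda$ is log-concave. It is continuous and positive at $(x',y')=(x,y)$, so it is irreducible. Its top eigenvalue $\mu_1\mu_2$ is therefore simple, with an eigenfunction of one sign.

It follows that $\mu_3<\mu_2$, and that $f_2/R^2$ is strictly monotone, where $f_2$ is the second eigenfunction of $S$. Being simple, $f_2$ has a parity. It must be odd and of one sign for $x>0$, so it is not orthogonal to $RR'$. Hence $\mu_2=1$, $f_2\propto RR'$, and $R'<0$ for $x>0$. Finally, a solution $u$ as in the statement satisfies $S(Ru)=Ru$. ∎

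Define

$$
Q=\chi*R^3,\qquad U_0(x)=\int_{-\infty}^xQ,\qquad J=U_0(\infty),\qquad R_\pm(x)=R(x\pm\tfrac12).
$$

Then $DU_0=R$ and $U_0''=R_+^3-R_-^3$. Thus $U_0$ solves Eq. (5) at $\delta=0$, and $U_0-J/2$ is odd. The linearization $\mathcal Lw=D(3R^2Dw)$ is symmetric, and $Q''=\mathcal LQ$.

Let $\|w\|=\sup e^{-x}|w(x)|$, and let $\mathcal B$ be the space of continuous functions for which this norm is finite. The double integral $\mathcal If(x)=\int_{-\infty}^x(x-y)f(y)\,dy$ satisfies $\|\mathcal If\|\le\|f\|$.

**Lemma 2.** *The operator*

$$
T(w,\nu)=\Big(w-\mathcal I\mathcal Lw-\nu\,\mathcal I\Lambda,\ \int\Lambda w\Big)
$$

*is invertible on $\mathcal B\times\mathbb R$. If $T(w,\nu)=(\mathcal If,0)$ with $\|f\|<\infty$, then $\nu\int Q\Lambda=-\int Qf$.*

*Proof.* The identity follows on multiplying $w''=\mathcal Lw+f+\nu\Lambda$ by $Q$ and integrating.

The derivative $(\mathcal I\mathcal Lw)'=\chi*(3R^2Dw)$ is bounded by $\|w\|$ times a fixed function that decays faster than any exponential. By the Arzelà–Ascoli theorem, $T$ is a compact perturbation of the identity, so it suffices to prove injectivity.

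If $T(w,\nu)=0$, then $\nu=0$ and $Dw=\Lambda*(3R^2Dw)$. Lemma 1 gives $Dw=cR'$. Hence $w'=cQ'$ and $w=cQ$, and $\int\Lambda w=0$ forces $c=0$. ∎

### C. Linear equations with weak coupling

Away from the solitons we shall meet equations of the form

$$
z''(x)=c_-(x)z(x-1)+c_0(x)z(x)+c_+(x)z(x+1),\qquad |c_i|\le\theta:=\tfrac1{50},\tag{6}
$$

with measurable coefficients. Part (a) below is an estimate of the kind used for equations with small delays [16].

**Lemma 3.** *(a) Suppose that Eq. (6) holds for $|x|<\ell$, that $z(0)=z'(0)=0$, and that $|z|\le N$ for $\ell\le|x|\le\ell+1$. Then $|z|,|z'|\le Ne^{|x|-\ell}$ for $|x|\le\ell$.*

*(b) Suppose that Eq. (6) holds for $x\ge X$ and that $z=O(e^{-x})$ as $x\to\infty$. Then $z=O(e^{-2x})$.*

*(c) In case (b), suppose also that $c_->0$ almost everywhere and that $z>0$ on $[X-1,X]$. Then $z>0$ on $[X,\infty)$, and for $x\ge x_0\ge X$,*

$$
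z(x)\le4I(x_0)e^{x_0-x},\qquad I(x_0)=\int_{x_0}^{x_0+1}(y-x_0)c_-(y)z(y-1)\,dy.\tag{7}
$$

*Proof.* (a) Let $Z=\max_{|x|\le\ell+1}e^{-|x|}|z|$. Integrating from $0$ gives $|z|,|z'|\le7\theta Ze^{|x|}$ for $|x|\le\ell$. The maximum is therefore attained in the outer region, and $Z\le Ne^{-\ell}$.

(b) We have $z(x)=\int_x^\infty(y-x)z''(y)\,dy$. Since $\theta(e+1+e^{-1})<1/10$, the quantity $\sup_{y\ge x}e^y|z(y)|$ drops by a factor of at least $10$ when $x$ increases by $1$.

(c) Suppose that $z>0$ on $[x_0-1,x_0)$, so that $I=I(x_0)>0$. Put $Z=\sup_{y\ge x_0}e^{y-x_0}|z(y)|$, and consider the integral formula above for $x\ge x_0$.

The values of $z$ on $[x_0-1,x_0]$ contribute an amount between $0$ and $I$. This contribution equals $I$ at $x=x_0$ and vanishes for $x\ge x_0+1$. All other contributions total at most $Ze^{x_0-x}/10$ in modulus. Thus $Z\le eI+Z/10$, which gives $Z\le4I$ and $z(x_0)\ge I-Z/10>0$. So $z$ has no first zero, and Eq. (7) follows. ∎

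### D. Exact moving kinks in Hamiltonian models

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. If $b>0$ and*

$$
\varepsilon=(1+h^{-2}+|a|+|s|+|d_1|+|d_2|)/b<\varepsilon_0,
$$

*then Eq. (2) has an odd, exponentially localized kink that depends continuously on the parameters, with*

$$
v=\frac{2h\sqrt b}{J}\,[1+O(\varepsilon)].\tag{8}
$$

*The kink is strictly monotone if $d_1=d_2=0$ and $s^2\le3ab$. This includes the Hamiltonian models (3) with $s\ge0$.*

*Proof.* Work in the space of even continuous functions $z$ with $\sup e^{|x|}|z|<\infty$. Set $U=\int_0^xz$ and $\eta=-\int_0^\infty z$. Then $G(U,r_+,r_-)$ is odd and $O(e^{-|x|})$, so its integral from $-\infty$ belongs to the same space. Equation (5) is equivalent to

$$
z-\chi*(\chi*z)^3-\delta\int_{-\infty}^xG=0.
$$

The left side is a continuous polynomial in $z$ and in the parameter vector $(1,h^{-2},a,s,d_1,d_2)/b$. When this vector is zero, $z=Q$ is a solution.

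The derivative there is $z\mapsto z-\chi*(3R^2\,\chi*z)$, a compact perturbation of the identity. If $z$ is in its kernel, then $\chi*z$ is even and, by Lemma 1, a multiple of the odd function $R'$. So $\chi*z=0$ and $z=0$. The implicit function theorem gives $z=Q+O(\varepsilon)$ and $\eta=-J/2+O(\varepsilon)$, and Eq. (4) gives Eq. (8).

For monotonicity, differentiate Eq. (5). For a fixed large $X$ and small $\varepsilon$, the function $z=U'$ is positive on $[-X,X]$ and satisfies Eq. (6) for $x\ge X$. Under the stated conditions,

$$
c_-=3r_-^2-2\delta sUr_-+\delta aU^2+\delta\eta^2h^{-2}>0.
$$

Lemma 3(c) then gives $z>0$ everywhere. ∎

No relation among the $A_k$ is needed apart from their normalization. By continuity in $b$, for each $h$ every sufficiently large velocity occurs in a Hamiltonian model with $s=0$. The phonon spectrum of these models does not depend on $b$, so the kinks outrun the phonons by an arbitrarily large factor.

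### E. Upper bound for the propagation velocity

**Theorem 2.** *Let $A=|b|+|a|+|s|+|d_1|+|d_2|$. Every monotone kink of Eq. (2) satisfies $v^2\le1+5h^2A$. With an absolute constant $C$, every kink satisfies*

$$
v^2\le C\,[1+h^2(1+A)\sup\Phi^2].\tag{9}
$$

*Proof.* Let $\Phi$ be monotone. Since $\Phi''$ is bounded and $\Phi$ converges, $\Phi'\to0$ at infinity, so $\Phi'$ attains its maximum $\gamma>0$ at some $x_0$. Replacing $\Phi(x)$ by $-\Phi(-x)$ if necessary, assume that $\Phi(x_0)\ge0$.

Integrate the traveling-wave equation over $[x_0,\infty)$. The left side gives $-(v/h)^2\gamma$, and the term $\Phi-\Phi^3$ is nonnegative. For the other terms we use

$$
0\le r_\pm\le\min(\gamma,2),\qquad \int_{\mathbb R}r_\pm=2,\qquad r_-(x)=r_+(x-1).
$$

The integrals of the terms with $b,s,d_1,d_2$ are bounded by $4\gamma$ times the moduli of these coefficients. For $g=h^{-2}+a\Phi^2$ we have $|g(x+1)-g(x)|\le2|a|r_+$. Shifting the variable in the integral of $gr_-$ gives

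$$
\Big|\int_{x_0}^\infty g\,(r_+-r_-)\Big|\le(h^{-2}+|a|)\gamma+2|a|\int r_+^2\le(h^{-2}+5|a|)\gamma.
$$

This proves the first bound.

If $\Phi$ is not monotone, then $\Phi'(x_0)=0$ for some $x_0$. The bounded function $z(x)=\Phi(x_0+x)-\Phi(x_0-x)$ is a difference of two solutions, and $z(0)=z'(0)=0$. If Eq. (9) fails with $C$ large enough, then $z$ satisfies Eq. (6) on $\mathbb R$. Lemma 3(a) with $\ell\to\infty$ gives $z\equiv0$, which contradicts $z(\infty)=2$. ∎

The growth $v\propto\sqrt b$ in Eq. (8) is therefore of the best possible order for monotone kinks. In a fixed lattice, unbounded velocities require unbounded amplitudes.

## III. High-speed kinks in a fixed lattice

From now on $d_1=d_2=0$, that is, $A_4=A_5=0$. Define

$$
m=\int Q\,(R_+^2+R_-^2),\qquad s_0=\frac a2+\frac{J^3}{2m},\qquad \sigma=\frac{J^3}{20m}.
$$

**Theorem 3.** *For every $h>0$ and $a>0$ there is $b_0$ such that the following hold for each $b\ge b_0$.*

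*(i) For every $s\in[s_0-\sigma,s_0+\sigma]$, the lattice (2) has exponentially localized kinks with infinitely many different velocities.*

*(ii) There is a value $s_*=s_0+O(b^{-3/4})$ for which the lattice (2) has exponentially localized kinks $\Phi_j$, $j\ge2$, with $v_j\to\infty$. More precisely, for some $c=c(h,a)>0$,*

$$
v_j\ge c\,e^{cj\sqrt b},\qquad \frac J2\le\frac{h\sqrt b}{v_j}\,\sup|\Phi_j|\le2J.
$$

The plan is as follows. We find a value $\eta_\infty(s)$ at which Eq. (5) has a solution $P$ that leaves $U=\eta$, jumps by $J$, and then oscillates slowly forever. Near each sufficiently distant zero of $P$, odd reflection produces a localized solution with parameter $\eta_j$, and $\eta_j\to\eta_\infty$. We then show that $\eta_j\ne\eta_\infty$, and choose $s$ so that $\eta_\infty=0$.

We restrict the parameters to $|\eta|\le J/10$ and $|s-s_0|\le\sigma$, and take $\delta$ small. Constants depend only on $h$ and $a$. The symbols $O$ and $o$ applied to small quantities refer to $\delta\to0$ and are uniform in all other parameters.

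### A. Truncated problem

Set $x_\delta=\frac14\ln(1/\delta)$. For $x\ge x_\delta-1$, the functions $R$ and $Q$ are smaller than any power of $\delta$.

Let $\bar u$ denote $u$ clipped to the interval $[-2J,2J]$. Let $\tilde F(u,p,q)$ be $F$ evaluated at $\bar u$, with $p$ and $q$ clipped to $[-\delta^{2/5},\delta^{2/5}]$. For all arguments,

$$
\tilde F=\delta(\eta^2\bar u-\bar u^3)+O(\delta^{6/5}).\tag{10}
$$

The Lipschitz constant of $\tilde F$ is $O(\delta^{4/5})$ in $(p,q)$ and $O(\delta)$ in $(u,\eta,s)$. Clipping preserves the symmetries of Eq. (5).

For $4x_\delta+2\le L\le\infty$ we modify the right side of Eq. (5) in two ways:

- For $x>x_\delta$, we replace $F$ by $\tilde F$.
- For $L-1<x\le L$, if $L$ is finite, we replace $U(x+1)$ by $-U(2L-1-x)$.

With $U=\eta+U_0+w$, write the modified right side as $U_0''+\mathcal Lw+E_L(w;\eta,s)$. We first solve

$$
T(w,\nu)=(\mathcal IE_L(w;\eta,s),0).\tag{11}
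$$

When $\nu=0$, this gives a solution of the modified equation.

For $x\le x_\delta$ we have

$$
E_L=D\big[3R(Dw)^2+(Dw)^3\big]+\delta G_0+\delta G_1,\qquad G_0=G(\eta+U_0,R_+,R_-),\tag{12}
$$

where the polynomial $G_1$ vanishes for $w=0$. Since $G(\eta,0,0)=0$, the function $G_0$ and its derivatives in $(\eta,s)$ are bounded by $C\min(1,e^x)$. Together with Eq. (10), this gives $\|E_L(0)\|\le C\delta$.

On a ball $\|w\|\le K\delta$ with $K$ fixed, we have $|w|\le eK\delta^{3/4}$ for $x\le x_\delta+1$. Equation (12) and the Lipschitz bounds for $\tilde F$ then give

$$
\|E_L(w;\eta,s)-E_L(\hat w;\hat\eta,\hat s)\|\le C\delta^{3/4}\|w-\hat w\|+C\delta\,(|\eta-\hat\eta|+|s-\hat s|).\tag{13}
$$

The reflected difference on $(L-1,L]$ also depends on $\eta$, but this is harmless because the weight there is $e^{-x}\le\delta$.

By Lemma 2 and the contraction principle, for a suitable $K$, Eq. (11) has a unique solution $w_L(\eta,s)$ in the ball. Its Lipschitz constant in $(\eta,s)$ is $O(\delta)$, and $\|w_L'\|\le C\delta$.

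The solution is continuous in finite $L$. Indeed, for fixed $w$, a small change of $L$ changes $E_L$ only on a bounded set, and by a small amount in $L^1$.

### B. Solvability condition

By Lemma 2, $\nu=0$ exactly when

$$
M_L(\eta,s):=\delta^{-1}\int Q\,E_L(w_L(\eta,s);\eta,s)
$$

vanishes. Let $M=\int QG_0$. Then $M_L-M$ and its Lipschitz constant in $(\eta,s)$ are both $O(\delta^{3/4})$, for the following three reasons.

- By Eq. (13), the dependence through $w_L$ contributes $O(\delta^{3/4})$.
- For fixed $w$, the first term in Eq. (12) does not involve $(\eta,s)$, while $G_1$ and its derivatives in $(\eta,s)$ are bounded by $C\delta e^x$.
- The region $x>x_\delta$ contributes less than any power of $\delta$, by the decay of $Q$.

To compute $M$, put $y=\eta+J/2$ and $V=U_0-J/2$, so that $u=\eta+U_0=y+V$. The functions $V$ and $R_+-R_-$ are odd, while $Q=V'$ and $R_+^2+R_-^2$ are even. Hence

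$$
\int Q(R_+-R_-)=0,\qquad \int Qu(R_+^2+R_-^2)=my,\qquad \int Q(\eta^2u-u^3)=-J^2y^2.
$$

For the remaining term, write $D(V^2)=R\Sigma$ with $\Sigma=V(x+\frac12)+V(x-\frac12)$. Then

$$
\int Qu^2(R_+-R_-)=y\int(V^2)'DR=y\int\Sigma RR'=-\frac y2\int R^2\Sigma'=-\frac{my}2.
$$

Altogether,

$$
M=(\eta+J/2)\,\big[m(s-s_0)-J^2\eta\big].\tag{14}
$$

In our parameter range $\partial_\eta M\le-J^3/4$, and $M$ has opposite signs at $\eta=\pm J/10$. So $M_L$ has a unique zero

$$
\eta_L(s)=mJ^{-2}(s-s_0)+O(\delta^{3/4}),\tag{15}
$$

which is continuous in $s$ and in finite $L$. Call the corresponding solution $U_L$, and put $P=U_\infty$.

For the same arguments $(w;\eta,s)$, the difference $E_L-E_\infty$ is supported in $[L-1,L]$ and is $O(\delta^{6/5})$ by Eq. (10). Its norm is therefore $O(\delta^{6/5}e^{-L})$. The contraction estimate gives the same bound for $w_L-w_\infty$, and $M_L-M_\infty=O(\delta^{1/5}e^{-L})$. Since $e^{-L}\le\delta$, we obtain

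$$
|\eta_L-\eta_\infty|\le C\delta^{1/5}e^{-L},\qquad \sup_{x\le L}|U_L-P|\le C\delta^{6/5}.\tag{16}
$$

### C. Slow oscillation

**Lemma 4.** *For $x\ge x_\delta-1$ we have $|P|\le3J/2$ and $|P'|\le C\sqrt\delta$. The zeros of $P$ in this region form an infinite sequence $x_1<x_2<\dots$, with $x_k-x_\delta$ of order $k\delta^{-1/2}$. Between consecutive zeros, $P$ alternately rises above $J/2$ and falls below $-J/2$.*

*Proof.* Put $\eta=\eta_\infty$. On $[x_\delta-1,x_\delta]$ we have $P=\eta+J+O(\delta^{3/4})$ and $P'=O(\delta^{3/4})$. By Eq. (10), the function $Y(\tau)=P(x_\delta+\tau/\sqrt\delta)$ satisfies

$$
Y''=\eta^2\bar Y-\bar Y^3+O(\delta^{1/5})\quad\text{for all }\tau>0,
$$

with $Y(0)=\eta+J+o(1)$ and $Y'(0)=o(1)$. The energy $\mathcal E=Y'^2/2+Y^4/4-\eta^2Y^2/2$ initially lies between $0.15J^4$ and $0.37J^4$.

Consider the orbits of $Y''=\eta^2Y-Y^3$ with energy in the band $[J^4/8,\,3J^4/4]$. They are periodic, with simple, equally spaced zeros and amplitudes between $0.8J$ and $1.4J$. Their periods are bounded above and below. By Gronwall's inequality, on any interval of fixed length around a point where $\mathcal E$ is in the band, $Y$ follows such an orbit to within $o(1)$ in $C^1$. It thus suffices to show that the energies $\mathcal E_k=P'(x_k)^2/(2\delta)$ at the zeros stay in the band.

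We have $\mathcal E_1,\mathcal E_2=\mathcal E(0)+o(1)$. Suppose that $\mathcal E_1,\dots,\mathcal E_k$ are in the band, with $k\ge2$. Then $x_{k+1}$ exists, and $x_{k+1}-x_k=(1+o(1))\Delta$, where $\Delta=x_k-x_{k-1}$.

Set $\ell=x_k-x_\delta$ and

$$
z(x)=P(x_k+x)+P(x_k-x).
$$

For $|x|<\ell$, both $P(x_k+x)$ and $-P(x_k-x)$ solve the autonomous equation with right side $\tilde F$. Hence $z$ satisfies Eq. (6), with $z(0)=z'(0)=0$. Since $|P''|\le C\delta$ for all $x>x_\delta$, we have $|z|\le Ck^2$ for $\ell\le|x|\le\ell+1$. Lemma 3(a) at $x=\Delta$ gives

$$
|P(x_k+\Delta)|+|P'(x_k+\Delta)-P'(x_{k-1})|\le\zeta_k:=Ck^2e^{-c(k-1)/\sqrt\delta}.
$$

Between $x_k+\Delta$ and $x_{k+1}$, the slope $|P'|$ is of order $\sqrt\delta$. These two points therefore differ by at most $C\zeta_k/\sqrt\delta$. It follows that $|P'(x_{k+1})-P'(x_{k-1})|\le C\zeta_k$, and so

$$
|\mathcal E_{k+1}-\mathcal E_{k-1}|\le C\zeta_k/\sqrt\delta.
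$$

The sum of these errors over all $k\ge2$ is $o(1)$. Thus $\mathcal E_{k+1}=\mathcal E(0)+o(1)$ uniformly in $k$, which closes the induction. ∎

Since $C\sqrt\delta<\delta^{2/5}$, clipping never acts on $P$. So $P$ solves Eq. (5) on the whole line.

### D. Exact moving kinks

The function $L\mapsto U_L(L)$ is continuous and, by Eq. (16), lies within $O(\delta^{6/5})$ of $P(L)$. By Lemma 4 it has, for each $j\ge2$, a zero $L_j\in(x_{j-1},x_{j+1})$. Put $\eta_j=\eta_{L_j}$ and

$$
U^{(j)}(x)=\begin{cases}U_{L_j}(x),&x\le L_j,\\ -U_{L_j}(2L_j-x),&x\ge L_j.\end{cases}
$$

This function is $C^1$. On $(L_j-1,L_j]$, the value $U^{(j)}(x+1)$ is exactly the replacement made in Sec. III A.

By Eq. (16), Lemma 4 and $U^{(j)}(L_j)=0$, we have $|U^{(j)}|<2J$ and $r_\pm=O(\sqrt\delta)$ on $[x_\delta,L_j]$. Clipping therefore does not act. So $U^{(j)}$ solves Eq. (5) for $x<L_j$, and by symmetry on all of $\mathbb R$.

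It converges exponentially to $\pm\eta_j$ as $x\to\mp\infty$, and $J/2\le\sup|U^{(j)}|\le2J$. If $\eta_j\ne0$, Eq. (4) turns it into a kink.

### E. Kink velocities

The differences $\eta_j-\eta_\infty$ are exponentially small. We must show that they do not vanish.

**Lemma 5.** *For small $\delta$, $\eta_j\ne\eta_\infty$ for every $j\ge2$.*

*Proof.* Suppose that $\eta_j=\eta_\infty=\eta$, and write $U=U^{(j)}$ and $L=L_j$. The difference $W=U-P$ is bounded, is $O(e^x)$ at $-\infty$, and satisfies $\int\Lambda W=0$. Since $U$ and $P$ solve the same equation,

$$
W''=c_-W(x-1)+c_0W+c_+W(x+1),
$$

where

$$
c_+=\langle F_p\rangle,\qquad c_-=-\langle F_q\rangle,\qquad c_0=\langle F_u\rangle-c_+-c_-.
$$

The brackets denote averages over the segment from $P$ to $U$. Once $2\delta s^2\le3a$,

$$
c_+\ge\langle3p^2+2\delta sup+\delta au^2\rangle\ge\tfrac12\delta a\langle u^2\rangle\ge\tfrac18\delta aP^2.\tag{17}
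$$

Thus $c_+>0$ for $x\ge0$, except possibly at the points $x_k$.

Uniformly on $\mathbb R$, the differences $r_\pm$ equal $R_\pm(x)+o(1)$ for $P$, and $R_\pm(x)+R_\pm(x-2L)+o(1)$ for $U$. In particular the coefficients are small near $-\infty$, and the mirror image of Lemma 3(b) gives $W,W''=O(e^{2x})$ there.

*The second soliton as a source.* Let $X'\ge2$ be a constant to be chosen, and put $\xi=2L-X'$. Define an operator $\mathcal C$ with coefficients

$$
(\tilde c_-,\tilde c_0,\tilde c_+)=\begin{cases}(c_-,c_0,c_+),&x\le\xi,\\ (0,0,\delta),&x>\xi.\end{cases}
$$

These differ from the coefficients of $\mathcal L$ by at most

$$
\kappa=CR(X'-\tfrac12)+o(1).
$$

The function $f=W''-\mathcal CW$ vanishes for $x\le\xi$ and is bounded by a constant $C_1$. On $(\xi,\xi+1]$ it equals $(R_+^3-R_-^3)(x-2L)+o(1)$. Since $R$ is strictly increasing on the negative axis,

$$
f\ge f_0>0\quad\text{on }(\xi,\xi+1],\tag{18}
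$$

where $f_0$ depends only on $X'$.

*A positive adjoint solution.* The adjoint operator is

$$
\mathcal C^*\psi=(\tilde c_+\psi)(x-1)+\tilde c_0\psi+(\tilde c_-\psi)(x+1),
$$

and its coefficients also lie within $\kappa$ of those of $\mathcal L$. For small $\kappa$, the mirror image of Lemma 2 and a Neumann series give a pair $(\psi,\nu)$ such that

$$
\psi(x)=\int_x^\infty(y-x)\,[\mathcal C^*\psi+\nu\Lambda](y)\,dy,\qquad \int\Lambda\psi=\int\Lambda Q,\qquad |\psi-Q|\le C\kappa e^{-x}.
$$

Fix $X\ge2$ so that the coefficients of $\mathcal L$ are below $\theta/2$ in modulus for $x\ge X$. Next choose $X'$ large, and then $\delta$ small. We can thereby arrange that $\psi>0$ on $[X-1,X]$ and that $\psi$ satisfies Eq. (6) for $x\ge X$.

The coefficient of $\psi(x-1)$ is $\tilde c_+(x-1)$, which is positive almost everywhere by Eq. (17). Lemma 3(c) shows that $\psi>0$ on $[X,\infty)$. Taking $x_0=\xi+1$ in Eq. (7) gives

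$$
\int_{\xi+1}^\infty\psi\le4\delta\int_\xi^{\xi+1}\psi.\tag{19}
$$

*The contradiction.* We have $\psi=O(e^{-x})$ on $\mathbb R$, while $W$ and $W''$ are $O(\min(1,e^{2x}))$, and $W=\mathcal IW''$. Fubini's theorem therefore gives $\int\psi W''=\int W(\mathcal C^*\psi+\nu\Lambda)$. Hence

$$
\int\psi f=\nu\int\Lambda W=0.
$$

But Eqs. (18) and (19) give

$$
\int\psi f\ge(f_0-4C_1\delta)\int_\xi^{\xi+1}\psi>0
$$

for small $\delta$. None of the smallness conditions depends on $j$ or $s$. ∎

*Proof of Theorem 3.* By Eq. (16) and Lemma 5,

$$
0<|\eta_j-\eta_\infty|\le C\delta^{1/5}e^{-L_j},\qquad L_j\ge cj\sqrt b.
$$

So $|\eta_j|$ takes infinitely many nonzero values, and Eq. (4) gives part (i).

By Eq. (15) and continuity, $\eta_\infty(s_*)=0$ for some $s_*=s_0+O(\delta^{3/4})$. For this lattice every $\eta_j$ is nonzero, and $\eta_j\to0$. The kinks $\Phi_j=-U^{(j)}/\eta_j$ have velocities $v_j=h\sqrt b/|\eta_j|$. The bounds on $|\eta_j|$ and $\sup|U^{(j)}|$ give part (ii). ∎

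## IV. Conclusions

For every lattice spacing, the family (1) contains lattices with linearly stable vacua in which radiationless kinks have no maximal velocity. In contrast to the tanh kinks of Ref. [5], the couplings and the phonon spectrum stay fixed while the velocity diverges. The amplitude then grows in proportion to the velocity, and Theorem 2 shows that it cannot grow more slowly.

Fast kinks also require neither tuning nor the loss of energy conservation. By Theorem 1 they exist on an open set of parameters that contains Hamiltonian models, and their velocity has the largest order allowed for monotone kinks.

The solutions obtained here are exact but are not given in closed form, and we have not studied their stability. The lattices of Theorem 3(ii) are non-Hamiltonian, since $s_*\ne a/2$, and they require one tuned parameter. Whether a single Hamiltonian lattice of this family with stable vacua can carry kinks of unbounded velocity remains open.
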